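\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\OO{\mathcal{O}}
\newcommand\M{\mathscr{M}}
\newcommand\p{\mathfrak{p}}
\newcommand{\Frac}{\mathrm{Frac}}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of d'Elb\'ee and Halevi on dp-minimal integral domains. Such a domain is local and divided, its localizations at non-maximal primes are valuation rings, and it is comparable with every externally definable valuation ring of its fraction field. It is itself a valuation ring exactly when its residue field is infinite or its maximal ideal is principal. Compactness is the only theorem of model theory that the proof uses.
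\end{abstract}

\title{Dp-Minimal Integral Domains by Counting Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Since Macintyre's work on $\omega$-stable fields \cite{Mac71}, it has been understood that a combinatorial restriction on definable sets can determine much of the algebra of a field. Dp-minimality is a case in point. Dp-minimal valued fields are henselian \cite{JSW,Joh23}, and Johnson has classified both the dp-minimal fields and the dp-minimal valued fields \cite{Joh23}.

The passage from fields to integral domains was made by d'Elb\'ee and Halevi \cite{dH21}. Johnson later showed that all domains of finite dp-rank are henselian local rings \cite{JohNoeth}, and the three authors together classified the dp-minimal domains \cite{dHJ25}. That classification relies on the main theorem of \cite{dH21}, which reads as follows.

\begin{theorem*}[d'Elb\'ee--Halevi]
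Any dp-minimal integral domain $R$ is local. Writing $\M$ for its maximal ideal and $K$ for its fraction field, we have:
\begin{enumerate}
    \item the localization of $R$ at any prime $\p\neq\M$ is a valuation ring;
    \item each prime $\p$ satisfies $\p R_\p=\p$, that is, $R$ is divided;
    \item $R$ is a valuation ring precisely when $R/\M$ is infinite, or $R/\M$ is finite and $\M$ is principal;
    \item each externally definable valuation ring $\OO$ of $K$ contains $R$ or is contained in $R$.
\end{enumerate}
\end{theorem*}

The only proof of the whole theorem known to us is the original one. It shows that certain primes are externally definable, names them using Shelah's theorem on externally definable sets, and transfers dp-minimality to the localizations. It then uses Nakayama's lemma for \textit{(2)}, and a study of integral closures and dominant overrings for \textit{(4)}. For the ``only if'' half of \textit{(3)} it quotes the theorem of Kaplan, Scanlon and Wagner on Artin--Schreier extensions \cite{KSW11} and Johnson's classification of dp-minimal valued fields.

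The proof given here needs none of this. It is well known that of two definable subgroups of a dp-minimal group, one is contained in the other up to finite index. Our point is to keep track of a \emph{uniform} bound $N$ on this index. The pigeonhole principle then gives
\[t^Nx\in R\quad\text{or}\quad t^Nx^{-1}\in R\qquad\text{for all } t\in\M \text{ and } x\in K^\times,\]
from which \textit{(1)}, \textit{(2)} and the case of a principal maximal ideal can be read off. For the ``only if'' half of \textit{(3)} we compare one explicit subgroup with one principal ideal, in all characteristics at once.

Locality is Proposition \ref{P:local}, and \textit{(1)} and \textit{(2)} form Theorem \ref{T:divided}. The two directions of \textit{(3)} are Propositions \ref{P:if} and \ref{P:onlyif}, and \textit{(4)} is Theorem \ref{T:comparable}. As a by-product, \textit{(1)} and \textit{(2)} hold for inp-minimal domains (Remark \ref{R:inp}). For background on divided rings, see Akiba \cite{Aki67} and Dobbs \cite{Dob76}.

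Several ingredients are borrowed, although we prove everything we use. Lemma \ref{L:index} is a uniform version of \cite[Proposition 4.31]{Sim15} (see also \cite[Proposition 4.5]{CKS}), and it clears denominators as in \cite[Proposition 2.8]{dH21}. Lemma \ref{L:BS} is due to Baldwin and Saxl \cite{BS76}. The argument for an infinite residue field is essentially \cite[Lemma 3.6]{dH21}, attributed there to Alouf, and the pigeonhole principle is applied to powers of a non-unit in \cite[Remark 3.7]{dH21} and \cite[Section 4.4]{dHJ25}. In Proposition \ref{P:onlyif}, the use of Artin--Schreier subgroups with the Baldwin--Saxl condition is inspired by \cite{KSW11}. Its last step is a finitary form of the fact that the connected component of an ideal is an ideal \cite[proof of Lemma 2.6]{Joh21}; compare \cite[Section 4.2]{dHJ25}.

\subsection{Notation and Preliminaries}
Throughout, $R$ is a dp-minimal commutative integral domain, possibly with extra structure, and $K=\Frac(R)$. For additive subgroups $A,B$ of $K$, not necessarily nested, we put
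\[[A:B]=|A/(A\cap B)|=|(A+B)/B|.\]
A \emph{valuation ring of $K$} is a subring containing $x$ or $x^{-1}$ for each $x\in K^\times$.

A set $A\subseteq K$ is \emph{externally definable} if there is a formula $\alpha(u,w,\bar d)$, with $\bar d$ in an elementary extension of $R$, which for $u,w\in R$, $w\neq0$, holds exactly when $u/w\in A$. It is \emph{definable} if $\bar d$ can be taken in $R$. Since $(K,R)$ is interpreted in $R$ by fractions, these are the usual notions for the structure $(K,R)$.

Let $\varphi(X,\bar y)$ and $\psi(X,\bar z)$ be formulas, with $X$ a single variable. A \emph{pattern of size $n$} for them consists of elements $e_{ij}$ and tuples $\bar b_k,\bar c_k$ ($1\leq i,j,k\leq n$) in an elementary extension of $R$, such that
\[\varphi(e_{ij},\bar b_k)\iff i=k\qquad\text{and}\qquad\psi(e_{ij},\bar c_k)\iff j=k.\]
Dp-minimality says that there is no infinite pattern. By compactness, \emph{for each pair of formulas the sizes of patterns are bounded}. We use the hypothesis only in this form.

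\section{General Results}
All of the model theory is in the next two lemmas.

\begin{lemma}\label{L:index}
Let $A,B$ be externally definable additive subgroups of $K$. There is an integer $N\geq1$ such that, for every $x\in K^\times$, we have $[xA:B]\leq N$ or $[B:xA]\leq N$.
\end{lemma}
\begin{proof}
Let $x=r/s$ with $r,s\in R$, and suppose that both indices are at least $n$. Pick $a_1,\dots,a_n\in xA$ pairwise incongruent modulo $B$, and $b_1,\dots,b_n\in B$ pairwise incongruent modulo $xA$. Let $c\in R\setminus\{0\}$ be a common denominator of these elements and put $e_{ij}=c(a_i+b_j)\in R$. Then
\[\frac{e_{ij}-ca_k}{c}\in B\iff i=k\qquad\text{and}\qquad\frac{s(e_{ij}-cb_k)}{rc}\in A\iff j=k.\]
If $\alpha$ and $\beta$ externally define $A$ and $B$, this is a pattern of size $n$ for the formulas $\beta(X-y_1,y_2,\bar y)$ and $\alpha(z_1(X-z_2),z_3,\bar z)$. They do not depend on $x$, so $n$ is bounded independently of $x$.
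\end{proof}

\begin{lemma}[Baldwin--Saxl]\label{L:BS}
Let $(G_u)_u$ be a uniformly definable family of subgroups of $(R,+)$, each of index at most $m<\infty$. Then $\bigcap_uG_u$ has finite index.
\end{lemma}
\begin{proof}
Suppose that $H_1,\dots,H_{2n}$ belong to the family and that none of them contains the intersection of the others. Choose $g_i\notin H_i$ lying in all the other $H_k$. For $i,j,k\leq n$,
\[g_i+g_{n+j}\notin H_k\iff i=k\qquad\text{and}\qquad g_i+g_{n+j}\notin H_{n+k}\iff j=k.\]
This is a pattern of size $n$, so $n$ is bounded. Hence, for some $\ell$, every finite intersection of members of the family is an intersection of at most $\ell$ of them, and has index at most $m^\ell$. A finite intersection of largest index equals $\bigcap_uG_u$.
\end{proof}

\section{Algebraic Properties of Dp-Minimal Domains}\label{S:alg}
From now on $N$ is the integer given by Lemma \ref{L:index} for $A=B=R$. Thus
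\begin{equation}\label{E:N}
[aR:bR]\leq N\quad\text{or}\quad[bR:aR]\leq N\qquad\text{for all }a,b\in K^\times.
\end{equation}

\begin{proposition}\label{P:local}
$R$ is a local ring.
\end{proposition}
\begin{proof}
If not, there are non-units $a,b$ with $a+b=1$, necessarily non-zero. Then $a^NR+b^NR=R$, so $[a^NR:b^NR]=|R/b^NR|$. This exceeds $N$, because $R\supsetneq bR\supsetneq\dots\supsetneq b^NR$. By symmetry $[b^NR:a^NR]>N$ as well, contradicting \eqref{E:N}.
\end{proof}

Let $\M$ denote the maximal ideal of $R$.

\begin{lemma}\label{L:key}
Let $x\in K^\times$.
\begin{enumerate}
\item For every $t\in\M$, we have $t^Nx\in R$ or $t^Nx^{-1}\in R$.
\item If $R/\M$ is infinite, then $x\in R$ or $x^{-1}\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $[R:xR]=[x^{-1}R:R]$, by \eqref{E:N} we may assume that $[xR:R]\leq N$, after inverting $x$ if necessary. This says that the ideal $I=\{r\in R: rx\in R\}$ has index at most $N$ in $R$.

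\textit{(1)} Two of $1,t,\dots,t^N$ are congruent modulo $I$, so $t^i(1-t^{j-i})\in I$ for some $0\leq i<j\leq N$. The second factor is a unit. Hence $t^i\in I$, and $t^N\in I$.

\textit{(2)} An ideal of finite index cannot lie in $\M$, so $1\in I$.
\end{proof}

\begin{theorem}\label{T:divided}
Let $\p$ be a prime ideal of $R$.
\begin{enumerate}
\item If $\p\neq\M$, then $R_\p$ is a valuation ring.
\item $\p R_\p=\p$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{(1)} Take $t\in\M\setminus\p$. It is invertible in $R_\p$, so Lemma \ref{L:key}(1) puts $x$ or $x^{-1}$ in $R_\p$ for each $x\in K^\times$.

\textit{(2)} Let $0\neq a\in\p$ and $s\in R\setminus\p$. We must show that $a/s\in\p$, and we may assume that $s\in\M$. Lemma \ref{L:key}(1), with $t=s$ and $x=a/s^{N+1}$, gives $a/s\in R$ or $s^{2N+1}\in aR$. The second is impossible since $aR\subseteq\p$. So $a/s\in R$, and $s\cdot(a/s)\in\p$ forces $a/s\in\p$.
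\end{proof}

\section{Valuation Rings}
We turn to part \textit{(3)}, beginning with the easier direction.

\begin{proposition}\label{P:if}
If $R/\M$ is infinite or $\M$ is principal, then $R$ is a valuation ring.
\end{proposition}
\begin{proof}
The first case is Lemma \ref{L:key}(2). Suppose that $\M=\pi R$, where $\pi\neq0$ (otherwise $R$ is a field), and let $x\in K^\times$. By Lemma \ref{L:key}(1) we may assume that $\pi^Nx\in R$. Take the least $k\geq0$ with $\pi^kx\in R$. If $k=0$, then $x\in R$. If $k>0$, then $\pi^kx\notin\pi R$ by minimality, so $\pi^kx$ is a unit and $x^{-1}=\pi^k(\pi^kx)^{-1}\in R$.
\end{proof}

\begin{proposition}\label{P:onlyif}
If $R$ is a valuation ring and $R/\M$ is finite, then $\M$ is principal.
\end{proposition}
\begin{proof}
Let $v$ be the valuation and $\Gamma$ its value group, and let $R/\M$ have $q$ elements and characteristic $p$. Suppose that $\M$ is not principal. Then $\Gamma$ is non-trivial and has no least positive element. If $0<\gamma<\delta$, then the smaller of $\gamma$ and $\delta-\gamma$ is positive and its double is at most $\delta$. Iterating, we see that
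\begin{equation}\label{E:dense}
\text{for each $\delta>0$ there are infinitely many $\gamma\in\Gamma$ with $0<q\gamma<\delta$.}
\end{equation}
Choose $a\in\M\setminus\{0\}$ with $qv(a)<v(p)$, where $v(p)=\infty$ if $p=0$ in $R$. The map $x\mapsto x^q$ is additive modulo $pR$, and $pR\subseteq a^q\M$. Therefore
\[H=\{x^q-a^{q-1}x: x\in R\}+a^q\M\]
is a definable subgroup of $(R,+)$.

We claim that $a^q\notin H$. Otherwise, dividing by $a^q$ and writing $w=x/a$, we get $w^q-w\in1+\M$. But $w^q-w$ has negative value if $v(w)<0$, and lies in $\M$ if $v(w)\geq0$. This proves the claim.

Modulo $aR$, the group $H$ consists of the $q$-th powers. By \eqref{E:dense} these take infinitely many values below $v(a)$, so $[H:aR]$ is infinite. Lemma \ref{L:index} now shows that $m=[aR:H]$ is finite. For each $u\in R$, the group $G_u=\{r\in R: aur\in H\}$ is the kernel of a homomorphism $R\to aR/(aR\cap H)$, so it has index at most $m$. By Lemma \ref{L:BS}, the ideal
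\[I=\bigcap_{u\in R}G_u=\{r\in R: arR\subseteq H\}\]
has finite index in $R$. Since $[R:aR]\geq[H:aR]$ is infinite, $I\not\subseteq aR$. The ideals of a valuation ring form a chain, so $a\in I$. Thus $a^q\in a^2R\subseteq H$, contradicting the claim.
\end{proof}

\begin{remark}
Although the theorem does not require it, Lemma \ref{L:index} also recovers the sharper fact quoted in \cite[Section 4]{dH21}: if the ring in Proposition \ref{P:onlyif} is not a field, then it has characteristic $0$ and is finitely ramified. Indeed, let $\M=\pi R$ and suppose that $v(p)>nv(\pi)$ for all $n$. The groups $A=\{x^p:x\in R\}+pR$ and $B=\{\pi x^p:x\in R\}+pR$ are both infinite modulo $pR$. Outside $pR$, their elements have values in $p\Gamma$ and $v(\pi)+p\Gamma$ respectively. These cosets are disjoint, so $A\cap B=pR$, and $[A:B]$ and $[B:A]$ are both infinite, a contradiction.
\end{remark}

\section{Externally Definable Valuation Rings}
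It remains to prove \textit{(4)}. Since $R$ may carry extra structure, the next statement also covers any $\OO$ for which $(K,R,\OO)$ is dp-minimal, as in \cite[Corollary 5.6]{dH21}.

\begin{theorem}\label{T:comparable}
If $\OO$ is an externally definable valuation ring of $K$ and $R\not\subseteq\OO$, then $\OO\subseteq R$.
\end{theorem}
\begin{proof}
Take $y\in R\setminus\OO$. As $R$ is local, after replacing $y$ by $1+y$ if necessary we may assume that $y$ is a unit of $R$. The powers $y,y^2,\dots$ have distinct negative values for the valuation of $\OO$, so $[R:\OO]$ is infinite. By Lemma \ref{L:index}, the group $(\OO+R)/R$ is finite.

The element $z=y^{-1}$ lies in the maximal ideal of $\OO$, and $zR=R$. Multiplication by $z$ therefore maps the finite group $(\OO+R)/R$ injectively into itself, and some $z^k$ with $k\geq1$ acts on it as the identity. In other words, $(1-z^k)\OO\subseteq R$. Since $1-z^k$ is a unit of $\OO$, we get $\OO\subseteq R$.
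\end{proof}

\begin{remark}\label{R:inp}
When $A$ and $B$ are definable, each of the two rows of the pattern in Lemma \ref{L:index} consists of pairwise disjoint definable sets, namely traces on $R$ of distinct cosets of one group. It is then an inp-pattern, so this case of the lemma needs only inp-minimality. Lemma \ref{L:BS} was used only in Proposition \ref{P:onlyif}. Consequently all of Section \ref{S:alg}, Proposition \ref{P:if}, and Theorem \ref{T:comparable} for definable $\OO$ hold for inp-minimal domains. Of these, locality and the case of an infinite residue field were already obtained in that generality in \cite{dH21}.
\end{remark}

\end{document}
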